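\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Total distance in graphs of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plesn\'ik asked for the largest sum of distances in a graph of order $n$
and diameter $d$. We solve this problem for all $n$ and all $d\ge n/2$,
by showing that every extremal graph is a tree or an even cycle with one
pendant path. We also show that, as $d$ grows, the answer changes type
at most once; for large $n$ the change occurs between $0.513n$ and $0.516n$.
\end{abstract}

\section{Introduction}
In 1984, Plesn\'ik~\cite{ples} determined the minimum of the
{\em Wiener index}, the sum of the distances between all pairs of vertices,
over the graphs of order $n$ and diameter $d$, and asked for the maximum.
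This has proved much harder; see \cite{kst} for a survey.
Cambie~\cite{camb} gave an asymptotic answer for fixed $d$ and $n\to\infty$.
At the other end of the range, Sun, Ikica, \v{S}krekovski and
Vuka\v{s}inovi\'c~\cite{sun} proved that a double broom is optimal when
$n-d$ is at most a constant times $n^{1/3}$. In between,
DeLaVi\~na and Waller~\cite{dw} conjectured in 2008 that the cycle is optimal
when $n=2d+1\ge7$. Pandey and Ravi~\cite{pr} verified several cases of this
conjecture; for a reference to its recent proof, and for algorithmic,
asymptotic and structural work on the problem, see Cambie, Jooken and
Nadjafi-Arani~\cite{cjn}.

Here we solve Plesn\'ik's problem in the whole range $n\le 2d$, with no
assumption that $n$ is large. For $n/2\le d\le n-2$, let the {\em tadpole}
$L(n,d)$ be the cycle of length $2(n-d)$ with a pendant path of length
$2d-n$; it has order $n$ and diameter $d$. We prove that {\em every extremal
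graph other than the tadpole is a tree}. The maximum over trees is given by an
elementary recursion, so this determines the maximum over all graphs exactly,
although not in closed form. The tadpole is a genuine exception: for large $n$ it
is the unique extremal graph whenever $n/2\le d\le 0.513n$. We do not solve
the problem for $n\ge2d+2$; in fact, our description of the extremal graphs
already fails for $n=2d+2$ and large $d$.

The main tool is a random transformation which turns a graph into a tree of
the same order and diameter. It shifts the branches of a block onto a
diametral path, deletes the remaining vertices of the block, and replaces them
by clones of the two ends of the path. Shifting branches is familiar from
Csikv\'ari's work~\cite{csik}, and replacing a vertex by a clone of a leaf is
the operation used by Bollob\'as and Tyomkyn~\cite{bt} to maximize the number
of paths of a given length in a tree.

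\vspace{5pt}
The restriction of Plesn\'ik's problem to trees has a literature of its own;
see, e.g., \cite{boro,camb,mv,pr,wagn,wg}. In particular, double brooms cease
to be optimal as $n-d$ grows~\cite{boro}. For general graphs, however, we know
of no earlier exact solution with both $d$ and $n-d$ proportional to $n$,
apart from the case $n=2d+1$.

\section{Notation and examples}
All graphs are finite, simple and connected. We write $\rho(v,w)$ for the
distance between two vertices of a graph $G$, and $W(G)$ for the sum of
$\rho(v,w)$ over all unordered pairs. Recall that a graph of order $n$ has
Wiener index at most $\binom{n+1}{3}$, the value for the path. Let $W(n,d)$ be
the maximum of $W(G)$ over the graphs of order $n$ and diameter exactly $d$,
and call the graphs attaining it {\em extremal}. The path is the only graph with
$d=n-1$, so unless stated otherwise we assume that
\[
k=n-d \qquad\text{satisfies}\qquad 2\le k\le d .
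\]

For real $b$, with $M=n-b$, put
\begin{align}
\Lambda(b)&=\frac{b^3}{8}+\frac{Mb^2}{4}+(b-1)\binom{M+1}{2}+\binom{M+2}{3}
\label{eq:lam}\\
&=\binom{n+1}{3}-\frac{b(b-2)(6n-5b+2)}{24}.\notag
\end{align}
For even $b$ this is the Wiener index of a cycle of length $b$ with a pendant
path of length $M$ (see also \cite{pr}). In particular,
\begin{equation}\label{eq:tad}
W(L(n,d))=\Lambda(2k)=\binom{n+1}{3}-\frac{k(k-1)(3d-2k+1)}{3}.
\end{equation}
The {\em double broom} $D(n,d)$ is a path on $d-1$ vertices with $k+1$ leaves
shared as equally as possible between its ends. It has order $n$ and
diameter $d$, and
\begin{align}
W(D(n,d))&=\binom d3+(k+1)\binom d2+k(k+1)
+(d-2)\left\lfloor\frac{(k+1)^2}{4}\right\rfloor\notag\\
&\ge\binom{n+1}{3}-\frac{(d-2)k^2}{4}-\frac{k^3-k}{6}.\label{eq:broom}
\end{align}
Averaging (\ref{eq:tad}) and (\ref{eq:broom}) with weights $1/5$ and $4/5$,
we get
\begin{equation}\label{eq:lower}
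W(n,d)\ge\binom{n+1}{3}-\frac{k(2dk-n-1)}{5}.
\end{equation}

Let $\tau(n,d)$ be the maximum Wiener index of a tree of order $n$ and
diameter at most $d$. In a rooted tree, let $s(v)$ be the number of descendants
of $v$, including $v$ itself. Counting the paths through each edge shows that
a rooted tree of order $n$ has Wiener index $\sum s(v)(n-s(v))$, the sum being
over the non-root vertices. As in \cite{camb}, keep $n$ fixed and let $F_h(m)$ be
the maximum of this sum over the rooted trees of height at most $h$ with $m$
non-root vertices. Then $F_h(0)=0$, and for $h,m\ge1$ we have $F_0(m)=-\infty$
and, on splitting off one branch at the root,
\[
F_h(m)=\max_{1\le s\le m}\bigl\{s(n-s)+F_{h-1}(s-1)+F_h(m-s)\bigr\}.
\]
Looking at a tree from its centre gives
\begin{equation}\label{eq:tau}
\begin{split}
\tau(n,2h)&=F_h(n-1),\\
\tau(n,2h+1)&=\max_{1\le s<n}\bigl\{s(n-s)+F_h(s-1)+F_h(n-s-1)\bigr\}.
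\end{split}
\end{equation}

\section{Basic structure}
We start with three facts about $2$-connected graphs, which for us have at
least three vertices. The first is classical (see~\cite{ples}).

\begin{lemma}\label{lem:two}
Let $B$ be a $2$-connected graph of order $b$, and let $v_1,v_2,v,v'$ be
vertices of $B$ with $v_1\ne v_2$.

{\rm (i)} We have $\sum_{w\in B}\rho(v,w)\le b^2/4$. Hence $W(B)\le b^3/8$,
and equality holds only if $B$ is an even cycle.

{\rm (ii)} There is a $v_1$-$v_2$ walk through $v$ of length at most $b-1$.

{\rm (iii)} There is a $v_1$-$v_2$ walk through both $v$ and $v'$ of length at
most $b$.
\end{lemma}

\begin{proof}
Every positive distance from $v$, except perhaps the largest, occurs at least
twice. So the $i$th nearest of the other vertices is at distance at most
$\lceil i/2\rceil$, and these bounds add up to $\lfloor b^2/4\rfloor$. If
$W(B)=b^3/8$, then $b$ is even and every vertex has degree two. This proves (i).

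By Menger's theorem there is a $v_1$-$v_2$ path $Q$ through $v$, which gives
(ii). Let $Q$ have $q$ vertices. If $v'\notin Q$, then there are two paths from
$v'$ to $Q$ which share only $v'$ and meet $Q$ only at their ends. Their total
length is at most $b-q+1$. Following $Q$, with a detour to $v'$ and back along the
shorter of them, takes at most $(q-1)+(b-q+1)=b$ steps.
\end{proof}

Next we show that all cycles of an extremal graph lie in one centrally placed
block. As usual, a {\em block} is a bridge or a maximal $2$-connected subgraph.

\begin{lemma}\label{lem:centre}
An extremal graph $G$ which is not a tree consists of a $2$-connected graph $B$
and disjoint trees $T_v$, $v\in B$, where $T_v$ is rooted at $v$ and has height
at most $(d-1)/2$.
\end{lemma}

\begin{proof}
If some vertex is within distance $d/2$ of all others, let $B$ consist of this
vertex. Otherwise, for every $v$ there are vertices at distance at least
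$(d+1)/2$ from $v$; as the diameter is $d$, they all lie in one component $C(v)$
of $G-v$. Consider the tree whose nodes are the vertices and the blocks of $G$,
each block being joined to the vertices it contains. Direct the edge between $v$
and a block $B'$ towards $B'$ if $B'-v\subseteq C(v)$, and towards $v$ otherwise.
This oriented tree has a sink. Every vertex of $G$ has an outgoing edge, so the
sink is a block $B$. Each $w\notin B$ is separated from $B-v$ by some $v\in B$.
Since $B-v\subseteq C(v)$, we have $w\notin C(v)$, and so
$\rho(w,v)\le d-(d+1)/2=(d-1)/2$.

In either case, let $G'$ consist of $B$ and, for every $w\notin B$, one edge from
$w$ to a neighbour closer to $B$. Then $G'$ is $B$ with a rooted tree at each
vertex. Two vertices in different trees are at the same distance in $G'$ as in
$G$, and two vertices in the same tree are at distance at most $d$. Hence $G'$ has
diameter $d$. Deleting edges strictly increases the Wiener index, so $G'=G$.
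Finally, as $G$ is not a tree, $B$ is neither a vertex nor a bridge.
\end{proof}

We call $B$ the {\em central block} of $G$ and write $b$ for its order. A vertex
$w\in T_v$ has {\em root} $v$ and {\em depth} $\delta(w)=\rho(v,w)$. Fix two
vertices $x,y$ at distance $d$ and a shortest $x$-$y$ path $P$. By the bound on the
heights, $x$ and $y$ have different roots $v_1$ and $v_2$. The path $P$ meets $B$
in a shortest $v_1$-$v_2$ path $R$, say of length $\ell$. Since $v_1$ and $v_2$ lie
on a common cycle, and $P$ has $d-\ell$ vertices outside $B$, we have
$\ell\le b/2$ and $n\ge b+d-\ell$. Thus
\begin{equation}\label{eq:b}
2\le 2\ell\le b\le 2k .
\end{equation}

Finally, we need an observation of Cambie~\cite{camb} about trees. We include
the short proof. Here $d=n-1$ is allowed.

\begin{lemma}\label{lem:leaf}
In a tree attaining $\tau(n,d)$, every leaf is at distance $d$ from some vertex.
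In particular, the tree has diameter exactly $d$, and $\tau(n,d)$ is strictly
increasing in $d$.
\end{lemma}

\begin{proof}
Suppose that a leaf $z$ of such a tree $T$ is within distance $d-1$ of every
vertex. Then $T$ is not a path; let $v$ be the vertex of degree at least three
nearest to $z$. Let $C_1$ be the component of $T-v$ containing $z$, and $C_2$ a
smallest other component. Detach the path $C_1$ from $v$ and attach it to the
neighbour of $v$ in $C_2$. The distances from $C_1$ to $C_2$ fall by one, and those
from $C_1$ to the remaining vertices, of which there are more than $|C_2|$, rise by
one. So the Wiener index increases while the diameter stays at most $d$, a
contradiction.
\end{proof}

\section{Small blocks}
The first step towards the main theorem is to rule out central blocks of order
up to about $d$.

\begin{theorem}\label{thm:small}
Let $n\le2d$. If an extremal graph is not a tree, then its central block has at
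least $d+3$ vertices.
\end{theorem}

By (\ref{eq:b}), this already deals with a large part of our range.

\begin{corollary}
If $n\le 3d/2+1$, then every extremal graph is a tree.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $G$ be as in Lemma~\ref{lem:centre}, and suppose that $b\le d+2$. We shall
construct a random tree $T$ on the same vertex set, of diameter $d$, such that
$\Delta=\mathbb{E}\,W(T)-W(G)$ is positive. This contradicts the extremality
of~$G$.

Call the $f=b-\ell-1\ge1$ vertices of $B$ outside $R$ {\em free}. Let $U$ be the
set of vertices outside $B$ with root $v_1$ or $v_2$, and $S$ the set of all other
vertices outside $B$. Put $u=|U|$ and $m=|S|$. Then $u\ge d-\ell$, so by
(\ref{eq:b})
\begin{equation}\label{eq:mu}
m\le 2d-b-u\le d-\ell\le u .
\end{equation}
For $v\in B$ define $\pi(v)$ and $\eta(v)$ by
\[
\rho(v_1,v)=\pi(v)+\eta(v),\qquad \rho(v_2,v)=\ell-\pi(v)+\eta(v).
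\]
Then $2\pi(v)$ is an integer, $0\le\pi(v)\le\ell$ and
$|\pi(v)-\pi(v')|\le\rho(v,v')$. Parts (ii) and (iii) of Lemma~\ref{lem:two}
say precisely that
\begin{equation}\label{eq:eta}
2\eta(v)\le f,\qquad
\rho(v,v')-|\pi(v)-\pi(v')|\le f+1-\eta(v)-\eta(v').
\end{equation}

Toss a single fair coin and, according to the outcome, round all the numbers
$\pi(v)$ down or round them all up; call the results $\pi^*(v)$. For every
$v\in B$, move the edges of $T_v$ at $v$ to the vertex of $R$ at distance
$\pi^*(v)$ from $v_1$. Then delete the free vertices. What remains is a tree $T_0$
containing $P$. Since $|\pi^*(v)-\pi^*(v')|\le\rho(v,v')$, no distance has
increased. Hence $T_0$ has diameter $d$, and $x$ and $y$ are leaves of $T_0$. Now
put back each free vertex as a leaf, joined to the neighbour of $x$ or to the
neighbour of $y$, independently and with equal probability. The resulting tree $T$
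has diameter $d$.

Given $T_0$, the expected distance from a free vertex to $w\in T_0$ is $d/2$ plus
the distance from $w$ to $P$, with an additional $1$ if $w$ is $x$ or $y$. These
additional terms contribute $2f$ to $\Delta$, and we leave them out of the cases
below. The expected distance between two free vertices is $d/2+1$.

\vspace{5pt}
\textbf{Case 1.} {\em Both vertices outside $B$.}
Distances inside $U$ do not change. A vertex of $S$ with root $v$ gets closer to
each vertex of $U$ by $\eta(v)$ on average. By (\ref{eq:eta}), two vertices of $S$
with roots $v$ and $v'$ get closer on average by at most $f+1-\eta(v)-\eta(v')$,
and by $0\le f-\eta(v)-\eta(v')$ if $v=v'$. Let $H\le fm/2$ be the sum of the
values of $\eta$ at the roots of the $m$ vertices of $S$, and let $\nu$ be the number
of pairs in $S$ with different roots. Using (\ref{eq:mu}), the expected total loss
is at most
\[
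(u-m+1)H+f\binom m2+\nu\le\frac{fum}{2}+\nu .
\]
If $f\ge2$, this is at most
\begin{equation}\label{eq:loss}
\frac{fum}{2}+\frac{fm(m-1)}{4}.
\end{equation}
If $f=1$, the loss is bounded by the first term of (\ref{eq:loss}) alone. Indeed,
either $b=3$ and $\nu=0$, or $b=4$ and $\ell=2$. In the latter case $\eta$ vanishes
and only two roots are available for $S$, so the loss is at most
$2\nu\le m^2/2\le um/2$.

\vspace{5pt}
\textbf{Case 2.} {\em Exactly one vertex in $B$.}
Let $w\notin B$ have root $v$. In $G$ the distances from $w$ to the vertices of
$B$ add up to at most $b\,\delta(w)+b^2/4$. In $T$ the distances from $w$ to the
vertices of $R$ add up to
\[
(\ell+1)\delta(w)+\binom{\ell+1}{2}-\pi^*(v)(\ell-\pi^*(v)).
\]
So, writing $N=b^2/4-\binom{\ell+1}{2}$, the expected gain at $w$, given $T_0$,
is at least
\[
f\bigl(d/2+\rho_{T_0}(w,P)-\delta(w)\bigr)-N-\pi^*(v)(\ell-\pi^*(v)).
\]
If $w\in S$, then $\rho_{T_0}(w,P)=\delta(w)$, and the last product is at most
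$\lfloor\ell^2/4\rfloor\le(\ell-1)(\ell+2)/4$. If $w\in U$, then the last product
is zero. For each of the $u-d+\ell$ vertices of $U$ outside $P$, the coefficient of
$f$ is at least $1$. For the vertices of $U$ on $P$, these coefficients add up to
\[
\frac{\delta(x)(d-1-\delta(x))}{2}+\frac{\delta(y)(d-1-\delta(y))}{2}
\ge\frac{(d-1)^2}{4}-\frac{(\ell-1)^2}{2},
\]
because $(d-1)/2-\delta(x)$ and $(d-1)/2-\delta(y)$ are non-negative and have
sum $\ell-1$.

\vspace{5pt}
\textbf{Case 3.} {\em Both vertices in $B$.}
By Lemma~\ref{lem:two}(i), the expected gain is at least
\[
\binom{\ell+2}{3}+\frac{f(\ell+1)d}{2}+\binom f2\Bigl(\frac d2+1\Bigr)-\frac{b^3}{8}.
\]

\vspace{5pt}
Adding everything up, we obtain
\begin{equation}\label{eq:delta}
\Delta\ge fX+mY-(u+m)N+\binom{\ell+2}{3}-\frac{b^3}{8},
\end{equation}
where
\begin{align*}
X&=\frac{(d-1)^2}{4}-\frac{(\ell-1)^2}{2}+u-d+\ell+2
+\frac{(\ell+1)d}{2}+\frac{(f-1)(d+2)}{4},\\
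Y&=\frac{f(d-u)}{2}-\frac{(\ell-1)(\ell+2)}{4}-\frac{f(m-1)}{4}.
\end{align*}
Introduce the non-negative integers $a=\ell-1$, $j=b-2\ell$ and $s=d+2-b$. Then
\[
f=a+j,\qquad b=2a+j+2,\qquad N=\frac{a(a+1)}{2}+(a+1)j+\frac{j^2}{4}\ge f .
\]
The coefficient of $u$ on the right of (\ref{eq:delta}) is $f-fm/2-N\le0$, so we
may replace $u$ by its upper bound $2d-b-m$. With $g=a(a+2)-j$, this turns $u+m$
into $2a+j+2s-2$ and gives
\begin{align*}
4X&=s^2+(7a+3j+5)s+8a^2+9aj+2j^2+8a+3j+3-4m,\\
4Y&=f(m-2s+4)-g .
\end{align*}
Substituting in (\ref{eq:delta}) and expanding, we find
\begin{equation}\label{eq:poly}
\begin{split}
24\Delta\ge{}&6f(m-s)^2-6g(m-s)+6s\bigl(a(2a-1)+j(b-4)\bigr)\\
&+4a^3+14a+6aj(a+2j-3)+3j(j^2-4j+10).
\end{split}
\end{equation}

Suppose that $b\ge4$. Then the third term is non-negative. The first two add up to
at least $-3g^2/(2f)$, and $g^2\le f\bigl(a(a+2)^2+j\bigr)$ by the Cauchy--Schwarz
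inequality. Therefore
\[
48\Delta\ge a(5a^2-12a+16)+12aj(a+2j-3)+3j(2j^2-8j+19).
\]
The two quadratics in parentheses are always positive, and the middle term is
non-negative since $a$ and $j$ are integers. As $a+j\ge1$, we get $\Delta>0$.

If $b=3$, then $a=0$, $j=f=1$ and $g=-1$. The second term of (\ref{eq:loss}) is not
needed, so we may add $6m(m-1)$ to the right-hand side of (\ref{eq:poly}). This
gives
\[
24\Delta\ge 6(m-s)^2+6m^2-12s+21\ge3s^2-12s+21>0,
\]
and completes the proof.
\end{proof}

\section{Large blocks}
We now come to the main result.

\begin{theorem}\label{thm:main}
Let $n/2\le d\le n-2$. Every graph of maximum Wiener index among the graphs of
order $n$ and diameter $d$ is either a tree or the tadpole $L(n,d)$.
\end{theorem}

Together with Lemma~\ref{lem:leaf}, this answers Plesn\'ik's question in our range.

\begin{corollary}
For $n/2\le d\le n-2$, with $\tau(n,d)$ given by {\rm(\ref{eq:tau})},
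\[
W(n,d)=\max\left\{\tau(n,d),\
\binom{n+1}{3}-\frac{(n-d)(n-d-1)(5d-2n+1)}{3}\right\}.
\]
\end{corollary}

Let $G$ be an extremal graph which is not a tree. By Theorem~\ref{thm:small} we
have $b\ge d+3$, so the number $M=n-b$ of vertices outside $B$ is at most $d-3$.
Write $t=(d-1)/2$ for our bound on the heights; thus $M\le2t-2$. We first compare
$G$ with a cycle carrying a single path. When $M>t$ this path would be too long,
and we can improve the bound.

\begin{lemma}\label{lem:upper}
We have $W(G)\le\Lambda(b)$, with equality only if $G$ is an even cycle with at
most one pendant path. Moreover, if $z=M-t\ge0$, then
\[
W(G)\le\Lambda(b)-(b-1)z(z+1)/2 .
\]
\end{lemma}

\begin{proof}
Among the pairs of vertices outside $B$, let $\nu$ now count those with different
roots, and let $\iota$ count those with the same root in which neither vertex is an
ancestor of the other. The sum of all depths is then
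$Z=\binom{M+1}{2}-\iota-\nu$.

Contracting $B$ to a single vertex gives a tree of order $M+1$, whose Wiener index
is at most $\binom{M+2}{3}$. As $B$ has diameter at most $b/2$, the pairs outside
$B$ contribute at most $\binom{M+2}{3}-Z+b\nu/2$ to $W(G)$. By
Lemma~\ref{lem:two}(i), the other pairs contribute at most $bZ+Mb^2/4+b^3/8$.
Hence, by (\ref{eq:lam}),
\begin{equation}\label{eq:pen}
W(G)\le\Lambda(b)-(b-1)\iota-(b-2)\nu/2 .
\end{equation}
If $W(G)=\Lambda(b)$, then $\iota=\nu=0$ and $W(B)=b^3/8$. This proves the first
assertion.

Suppose that $z\ge0$. Let $\mu$ be the maximum of $t$ and the numbers
$\mu_v=|T_v|-1$, so that $M/2\le\mu\le M$. The $\mu_v$ are at most $\mu$ and add up
to $M$, so $\sum\mu_v^2\le\mu^2+(M-\mu)^2$, that is, $\nu\ge\mu(M-\mu)$. Since
$\mu\le b-1$ and $M\le2t-2$,
\[
\frac{b-2}{b-1}\,\nu\ge(M-\mu)(\mu-1)\ge(M-\mu)(M+\mu-2t+1).
\]
Furthermore, $2\iota\ge(\mu-t)(\mu-t+1)$. This is trivial if $\mu=t$. Otherwise,
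list the $\mu$ non-root vertices of a largest tree in order of depth. At most $t-1$
of the predecessors of the $i$th vertex are its ancestors, so
$\iota\ge\sum_{t<i\le\mu}(i-t)$, which gives the claim. Adding the two estimates,
\[
2\iota+\frac{b-2}{b-1}\,\nu\ge(M-t)(M-t+1)=z(z+1),
\]
and the second assertion follows from (\ref{eq:pen}).
\end{proof}

The improved bound is smaller than (\ref{eq:lower}). We need this for
non-integer block orders as well.

\begin{lemma}\label{lem:num}
If $\beta\ge d+1$ is a real number and $z=n-\beta-t\ge0$, then
\[
\Lambda(\beta)-(\beta-1)z(z+1)/2<W(n,d).
\]
\end{lemma}

\begin{proof}
Put $c=\beta-1\ge d$ and $q=z+1/2\ge1/2$, so that $c+q=k+d/2$. The left-hand side
equals $\binom{n+1}{3}-(A_1-A_2)/24$, where
\[
A_1=c^2(c+3d+6q)+12cq^2,\qquad A_2=3c^2+4c+3d+6q-3 .
\]
By (\ref{eq:lower}), it suffices to show that $5A_1\ge48dk^2$ and
$5A_2<24k(k+d+1)$.

Write $c=(1+\alpha)d$ and $q=\gamma d$. Then $\alpha,\gamma\ge0$ and
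$\alpha+\gamma=k/d-1/2\le1/2$. Expanding, and dropping the cubic terms
$5\alpha^3+30\alpha^2\gamma+60\alpha\gamma^2$, we get
\begin{align*}
(5A_1-48dk^2)/d^3&\ge 8-3(\alpha+\gamma)-18(\alpha+\gamma)^2-15\gamma+30\gamma^2\\
&\ge2-15\gamma+30\gamma^2>0 .
\end{align*}
Next, using $(c-1)(6q-3)\ge0$, then $c\le k+d/2$ and $d\le2k$, we have
\[
A_2\le3(c+q)^2+c+3d\le3k^2+\tfrac92kd+8k .
\]
As $k\ge2$, this is less than $\frac{24}{5}k(k+d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be as above. If $M\ge t$, then Lemmas~\ref{lem:upper} and~\ref{lem:num}
give $W(G)<W(n,d)$, which is impossible. So, putting $\beta=n-t$, we have
$\beta<b\le2k$. Since $2k\ge b\ge d+3$, we also have $\beta=k+(d+1)/2\ge d+2$.
Lemma~\ref{lem:num} with $z=0$ now gives $\Lambda(\beta)<W(n,d)$, while
$\Lambda(2k)\le W(n,d)$ by (\ref{eq:tad}).

The function $\Lambda$ is convex on $[\beta,2k]$, because
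$\Lambda''(\xi)=(5\xi-2n-4)/4$ and $\beta\ge n/2+2$. Thus $b<2k$ would imply
$W(G)\le\Lambda(b)<W(n,d)$. Therefore $b=2k$ and $W(G)=\Lambda(b)$, and $G$ is the
tadpole by Lemma~\ref{lem:upper}.
\end{proof}

\section{Tadpoles or trees}
It remains to decide which of the two alternatives occurs. For $n\ge4$, let
$d_0(n)$ be the least $d\ge n/2$ for which some extremal graph is a tree; it
exists, since $d=n-1$ has this property.

\begin{theorem}\label{thm:threshold}
If $n/2\le d<d_0(n)$, then the tadpole is the unique extremal graph. If
$d>d_0(n)$, then every extremal graph is a tree. For all sufficiently large $n$,
\[
0.513\,n<d_0(n)\le0.516\,n .
\]
\end{theorem}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:main}. For the second,
suppose that the tadpole is extremal for some $d$. By (\ref{eq:tad}) and
(\ref{eq:broom}),
\[
W(D(n,d))-W(L(n,d))\ge\frac{k}{12}\bigl(3d(3k-4)-10k^2+18k-2\bigr),
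\]
which is positive if $3d\ge4k$. Hence $k>3n/7$, and so
$\Lambda(2k+2)-\Lambda(2k)=k(5k+1-2n)>0$. If $d-1\ge n/2$, then by
Lemma~\ref{lem:leaf}
\[
W(L(n,d-1))>W(L(n,d))\ge\tau(n,d)>\tau(n,d-1),
\]
so the tadpole is the unique extremal graph for diameter $d-1$. Repeating this
argument shows that $d\le d_0(n)$, as required.

For the numerical bounds, note that if $d=\theta n+O(1)$, then
\begin{equation}\label{eq:asym}
W(L(n,d))=\left(\frac16-\frac{(1-\theta)^2(5\theta-2)}{3}\right)n^3+O(n^2).
\end{equation}
First let $h=\lfloor0.258n\rfloor$ and $d=2h$. Take three paths of length $h-1$
with a common end, and share the remaining vertices as equally as possible as
leaves at their other ends. This tree has diameter $d$ and Wiener index
\[
3n^3\int_{1/3-0.258}^{1/3}\xi(1-\xi)\,d\xi+O(n^2).
\]
The coefficient of $n^3$ is $0.1215\ldots$, whereas in (\ref{eq:asym}) it is
$0.1213\ldots$ for $\theta=0.516$. So $d_0(n)\le0.516n$ for large $n$.

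Now let $d=\lfloor37n/72\rfloor$. We claim that
\begin{equation}\label{eq:tree}
\tau(n,d)\le\frac{35}{288}\,n^3+O(n^2).
\end{equation}
This will finish the proof: $35/288<0.1216$, the coefficient in (\ref{eq:asym})
exceeds $0.1218$ for $\theta=37/72$, and $37/72>0.513$.

Root a tree attaining $\tau(n,d)$ at a central vertex, and let $V_i$ be the set of
vertices of depth $i$. All depths are at most $\lceil d/2\rceil$, so by
Lemma~\ref{lem:leaf} every leaf has depth at least $\lfloor d/2\rfloor\ge n/4$.
Hence $2\le|V_1|\le|V_2|\le\dots\le|V_{\lfloor n/4\rfloor}|$. Put
$\alpha_i=n/3-i$ for $i\le n/4$ and $\alpha_i=0$ otherwise, and set
\[
p_i=\alpha_i^2+\sum_{r=1}^{i}(n-2\alpha_r),\qquad
e_i=\sum_{v\in V_i}(s(v)-\alpha_i)^2 .
\]
Summing the identity $s(n-s)=(n-2\alpha)s+\alpha^2-(s-\alpha)^2$ over the non-root
vertices gives
\[
\tau(n,d)=\sum_{i\ge1}\bigl(|V_i|\,p_i-e_i\bigr).
\]
Let $\lambda=11n^2/72$. For $n/4<i\le\lceil d/2\rceil$ we have
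$p_i=7n^2/48+n(i-n/4)+O(n)\le\lambda+O(n)$. For $i\le n/4$ we have
$p_i=\lambda-g_i+i$, where
\[
g_i=\frac{n^2}{18}-2\Bigl(i-\frac n{12}\Bigr)^2\in\Bigl[0,\frac{n^2}{18}\Bigr].
\]
If such a level has only two vertices, then so do all earlier levels other than the
root. The two values of $s(v)$ on it then add up to $n-2i+1$, whence
$e_i\ge2(n/6)^2\ge g_i$. Thus $|V_i|g_i+e_i\ge3g_i$ for every $1\le i\le n/4$, and
\[
\tau(n,d)\le n\lambda-3\sum_{1\le i\le n/4}g_i+O(n^2)
=\Bigl(\frac{11}{72}-\frac{1}{32}\Bigr)n^3+O(n^2),
\]
which is (\ref{eq:tree}).
\end{proof}

Finally, the range of Theorem~\ref{thm:main} is essentially best possible. The
next case, $n=2d+1$, is that of DeLaVi\~na and Waller. Let $n=2d+2$ be large. A
cycle with at most one pendant path and diameter $d$ has at most $2d+1$ vertices,
so it is not a candidate. Nor is any tree extremal: cloning one vertex of
$C_{2d+1}$ gives a graph of order $n$ and diameter $d$ with Wiener index
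$n^3/8+O(n^2)$, and this exceeds $\tau(n,d)$ by (\ref{eq:tree}) and the
monotonicity of $\tau$.

\end{document}
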